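\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hD}{\widehat{D}}

\begin{document}
\title[Gradient blow-up in finite elasticity]{Gradient blow-up between nearly touching rigid inclusions in finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Lam\'e system, the stress between a rigid inclusion and a second inclusion or a wall at distance $\eps$ is at most of order $\eps^{-1/2}$ in dimension two and $(\eps|\log\eps|)^{-1}$ in dimension three. We show that these bounds fail in finite elasticity under a fixed load, however small. A generic load tilts one body against the other, and since they cannot overlap, the tilt pries the gap open. For a frame-indifferent energy of growth $p\ge2$, minimizers are stretched across the gap by a factor of exact order $\eps^{-d/(2p-1)}$, with a logarithmic correction if $d=3$ and $p=2$. For a neo-Hookean matrix the orders are $\eps^{-2/3}$ and $\eps^{-1}|\log\eps|^{-2/3}$. We also find the leading term of the gradient in $L^p$. In dimension three these results assume a plane of symmetry, and we prove a separate estimate without it. In the plane, the linear stress bound holds for loads below $c\sqrt\eps$ and generically fails for loads much larger than $\sqrt\eps$.
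\end{abstract}

\maketitle

\section{Introduction and main results}

A composite with stiff inclusions tends to break where two inclusions, or an inclusion and a clamped wall, nearly touch. In linear elasticity the size of the stress in such a gap is known. If the gap has width $\eps$ and the load has size $t$, then the strain and the stress are bounded by
\begin{equation}\label{linear}
\frac{Ct}{\sqrt\eps}\quad(d=2),\qquad \frac{Ct}{\eps|\log\eps|}\quad(d=3),
\end{equation}
and these orders are attained. See Bao, Ju and Li \cite{BJL} for an inclusion near the boundary, and \cite{BLL,BLL2,KY,Li} for two inclusions. The Lam\'e system, however, is derived under the assumption that the strain is small. Thus \eqref{linear} predicts blow-up precisely where the model no longer applies.

In this paper we study the same problem in finite elasticity, with a load that is small but may be independent of $\eps$. The rates change, for a geometric reason. The two bodies cannot overlap, so a relative tilt through an angle $\omega$ forces their closest points apart by a distance of order $\omega^2$. Linearization discards this term, but it is divided by $\eps$ in the strain. The inclusion acts as a lever. As a result the blow-up is governed by the moment on the inclusion, and it is stronger than \eqref{linear}.

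Let $d\in\{2,3\}$, write $x=(x',x_d)$, and let $D\subset\R^d$ be a bounded connected open set with $C^3$ boundary. Let $D_1^*\subset D$ be a domain with connected $C^3$ boundary. We treat two cases together.
\begin{itemize}
\item[(I)] \emph{Two inclusions.} $D_2$ is another such domain, both closures lie in $D$, and they meet only at the origin.
\item[(B)] \emph{An inclusion near the boundary.} $\overline{D_1^*}\cap\partial D=\{0\}$, and $D_2:=B_{2R}\setminus\overline D$ is the adjacent piece of the wall.
\end{itemize}
Here $B_r=B_r(0)$, and $R>0$ is a small fixed number. Near the origin we assume that $D_1^*=\{x_d>h_1(x')\}$ and $D_2=\{x_d<h_2(x')\}$, where
$$h_i(0')=0,\qquad \nabla h_i(0')=0,\qquad K:=\nabla^2(h_1-h_2)(0')>0 .$$
Set $D_1:=D_1^*+\eps e_d$ and $\Omega:=D\setminus\overline{D_1\cup D_2}$, and let $\Omega^*$ be the corresponding set for $\eps=0$. The width of the gap and the narrow regions are
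$$\delta(x'):=\eps+h_1(x')-h_2(x'),\qquad \Omega_r:=\{|x'|<r,\ h_2(x')<x_d<\eps+h_1(x')\}.$$
Writing $\approx$ for two-sided bounds with constants independent of $\eps$ and $t$, we put
$$\Gamma_q:=\int_{|x'|<R}\delta^{1-q}\,dx'\approx
\begin{cases}1,&q<\frac{d+1}2,\\ |\log\eps|,&q=\frac{d+1}2,\\ \eps^{\frac{d+1}2-q},&q>\frac{d+1}2.\end{cases}$$
In this notation the bound \eqref{linear} is $Ct/(\eps\Gamma_2)$.

The matrix $\Omega$ is hyperelastic, with a continuous stored energy $W:\R^{d\times d}\to[0,\infty]$. Denote by $\lambda_1\ge\dots\ge\lambda_d$ the singular values of $F$, and let $\cF_L:=\{F:\det F\ge1/L,\ \lambda_2\le L\}$. For some $p\ge2$ we assume:
\begin{itemize}
\item[(W1)] $W(QF)=W(F)$ for $Q\in SO(d)$, and $W(F)<\infty$ if and only if $\det F>0$;
\item[(W2)] $W$ is $C^4$ near $I$, $W(I)=0$, and $W(F)\ge c\,(\dist^2+\dist^p)(F,SO(d))$;
\item[(W3)] for every $L$, $W(F)\le C_L|F|^p$ on $\cF_L$.
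\end{itemize}
For the asymptotic formula only, we also assume:
\begin{itemize}
\item[(W4)] there is a strictly convex, $p$-homogeneous $W_\infty\in C^1(\R^{d\times d})$, depending only on the singular values, such that $\liminf_{|F|\to\infty}W/W_\infty\ge1$, and $W/W_\infty\to1$ as $|F|\to\infty$ in each $\cF_L$. We put $\kappa:=W_\infty(e_d\otimes e_d)$.
\end{itemize}
The basic examples are the Ogden energies
\begin{equation}\label{ogden}
W(F)=\frac\mu p\Big(\sum_i\lambda_i^p-d\Big)-\mu\log\det F+k(\det F),
\end{equation}
where $\mu>0$, $k\ge0$ is smooth and convex, $k(1)=0$, and $k(J)=O(J^p)$ as $J\to\infty$. They satisfy (W1)--(W3), and (W4) holds with $\kappa=\mu/p$ if $k(J)=o(J^p)$. For $p=2$ this is the compressible neo-Hookean material, with Lam\'e constants $k''(1)$ and $\mu$.

Let $\varphi\in C^3(\partial D;\R^d)$. In case (B) we assume that $\varphi=0$ on $\partial D\cap B_{4R}$. Let $\cA$ be the set of all $y\in W^{1,p}(D;\R^d)$ such that $y=\id+t\varphi$ on $\partial D$, $y$ coincides on $D_i$ with a rigid motion $g_i$, and
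\begin{equation}\label{nooverlap}
g_1(D_1)\cap g_2(D_2)=\emptyset .
\end{equation}
We write $Q_i:=\nabla g_i\in SO(d)$. In case (B) it is understood that $y$ is extended to $D_2$ by $g_2=\id$. The energy is
$$E[y]:=\int_\Omega W(\nabla y)\,dx .$$
If $p>d$ and $t$ is small, \eqref{nooverlap} follows from $E[y]<\infty$ by \cite{Ball81}, and minimizers exist for polyconvex $W$ by \cite{Ball77}. To avoid any existence hypothesis, we call $y\in\cA$ an \emph{almost minimizer} if $E[y]\le\inf_\cA E+t^2\eps$.

The relative motion of the two bodies and its tilt $\omega\in\R^{d-1}$ are defined by
$$g:=g_2^{-1}\circ g_1,\qquad g(x)=a+Qx,\qquad \omega_j:=Q_{dj}\quad(j<d).$$
The endpoints of the shortest segment between the bodies are separated by the factor
$$\Lambda:=\frac{|g_1(\eps e_d)-g_2(0)|}{\eps}.$$
Integration along vertical segments shows that $\|\nabla y\|_{L^\infty(\Omega_{\sqrt\eps})}\ge\Lambda$.

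The blow-up factor comes from a linear problem. Let $\CC:=D^2W(I)$, and let $\Psi$ be the space of infinitesimal rigid displacements. Let $u_0^*$ minimize $\int_{\Omega^*}\CC\nabla u:\nabla u$ among the $u\in H^1(D;\R^d)$ with $u=\varphi$ on $\partial D$ which vanish on $D_1^*$ in case (B), or agree with a single element of $\Psi$ on $D_1^*\cup D_2$ in case (I). We shall see that $\nabla u_0^*$ is bounded. With $n$ the outer normal of the inclusion, put
$$b^*[\psi]:=\int_{\partial D_1^*}(\CC\nabla u_0^*)n\cdot\psi,\qquad \psi_j:=x_je_d-x_de_j,\qquad b^*:=(b^*[\psi_j])_{j<d}.$$
In case (B) these are, up to sign, among the functionals $b^*_\alpha$, $\alpha>d$, of \cite{BJL}. When $d=3$ we also use the twist $\hat\psi:=x_1e_2-x_2e_1$ and the following condition, in which $\Sigma=\operatorname{diag}(1,-1,1)$:
\begin{itemize}
\item[(S)] $D$, $D_1^*$, $D_2$ are invariant under $\Sigma$, $W(\Sigma F\Sigma)=W(F)$, and $\varphi(\Sigma x)=\Sigma\varphi(x)$.
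\end{itemize}
No symmetry is imposed on $y$. By Lemma \ref{generic}, the condition $b^*\ne0$ excludes only a proper closed subspace of data $\varphi$, also within the class (S). Finally, let
$$\theta:=\min\Big\{t,\ (t/\Gamma_p)^{\frac1{2p-1}}\Big\},\qquad t_\eps:=\Gamma_p^{-\frac1{2p-2}} .$$
Then $\theta=t$ exactly when $t\le t_\eps$. Moreover $t_\eps\to0$ and $t_\eps/\sqrt\eps\to\infty$ as $\eps\to0$.

\begin{theorem}[Blow-up rate]\label{thm1}
Assume (W1)--(W3), $b^*\neq0$, and (S) if $d=3$. There are $t_0,\eps_0,C>0$ such that, for $0<t\le t_0$ and $0<\eps\le\eps_0$, every almost minimizer satisfies
\begin{equation}\label{lower}
\frac\theta C\le|\omega|\le C\theta,\qquad \|\nabla y\|_{L^\infty(\Omega_{\sqrt\eps})}\ge\Lambda\ge\frac{\theta^2}{C\eps}-C .
\end{equation}
If $t\ge t_\eps$, then also
\begin{equation}\label{upper}
\Lambda\le\frac{C\theta^2}{\eps},\qquad \int_{\Omega_\theta}|\nabla y|^p\le C\int_{\Omega_\theta}\Big(\frac{\theta^2}{\delta}\Big)^p .
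\end{equation}
In particular, for $t_\eps\le t\le t_0$,
$$\Lambda\approx\begin{cases}(t^2\eps^{-d})^{\frac1{2p-1}},&(d,p)\ne(3,2),\\[2pt] t^{2/3}\,\eps^{-1}|\log\eps|^{-2/3},&(d,p)=(3,2).\end{cases}$$
\end{theorem}

The leading term involves the moment $M=M(t,\eps)\in\R^{d-1}$ which the matrix exerts on $D_1$ when the two bodies are welded together. It is defined in \eqref{defM} from a solution with uniformly small strain, and $M/t\to b^*$ as $(t,\eps)\to(0,0)$.

\begin{theorem}[Asymptotics]\label{thm2}
Assume in addition (W4), and put
$$m:=(M\cdot KM)^{1/2},\qquad \alpha:=\Big(\frac{m}{\sqrt2\,p\,\kappa\,\Gamma_p}\Big)^{\frac2{2p-1}} .$$
Let $\eps\to0$, with $t\le t_0$ either fixed or such that $t/t_\eps\to\infty$. Then every family of almost minimizers satisfies
$$a=\alpha\,(e_d+o(1)),\qquad \omega=\sqrt{2\alpha}\,\Big(\frac{KM}{m}+o(1)\Big),\qquad \Lambda=\frac\alpha\eps\,(1+o(1)),$$
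and
\begin{equation}\label{profile}
\int_{\Omega_\theta}\Big|Q_2^T\nabla y-\frac{\alpha}{\delta}\,e_d\otimes e_d\Big|^p=o(1)\int_{\Omega_\theta}\Big(\frac\alpha\delta\Big)^p .
\end{equation}
\end{theorem}

For a planar neo-Hookean matrix satisfying (W4), this reads
$$\Lambda=\Big(\frac{K|M|}{2\pi\mu\,\eps}\Big)^{2/3}(1+o(1)).$$
Without (S), a generic load in dimension three also twists one body relative to the other.

\begin{theorem}[Twisting]\label{thm3}
Let $d=3$, assume (W1)--(W3) and $b^*[\hat\psi]\ne0$, and put $\hat\theta:=\min\{t,(t/\Gamma_{p/2})^{1/(p-1)}\}$. For all small $t$ and $\eps$, every almost minimizer satisfies
$$|Q-I|\approx\hat\theta,\qquad \|\nabla y\|_{L^\infty(\Omega_{\sqrt\eps})}\ge\frac{\hat\theta}{C\sqrt\eps}-C .$$
If $p>4$ and $\hat\theta<t$, then $\hat\theta/\sqrt\eps\approx(t\eps^{-3/2})^{1/(p-1)}$, and the mean of $|\nabla y|^p$ over $\Omega_{\sqrt\eps}$ is at most $C(1+\hat\theta/\sqrt\eps)^p$.
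\end{theorem}

Our last result shows that \eqref{linear} remains true as long as the strain it predicts is small.

\begin{theorem}[The linear range]\label{thm4}
Assume (W1)--(W2). There are $c_0,\eps_0,C>0$ such that, for $\eps\le\eps_0$ and $0<t\le c_0\eps\Gamma_2$, the energy has a unique minimizer $y$ in $\cA$. It belongs to $C^1(\overline\Omega;\R^d)$, and $|\nabla y-I|\le Ct/(\eps\Gamma_2)$ in $\Omega$.
\end{theorem}

\begin{remark}[The stress]
For \eqref{ogden}, the matrix $DW(F)F^T$ has eigenvalues $\tau_i=\mu(\lambda_i^p-1)+Jk'(J)$, where $J=\det F$. If $J\ge1$, then $\tau_1\ge\mu(\lambda_1^p-1)$. If $J<1$, then $\lambda_d<1$ and $\tau_1-\tau_d\ge\mu(\lambda_1^p-1)$. Hence $|DW(F)|\ge c|F|^{p-1}-C$. For fixed $t$ and small $\eps$, Theorem \ref{thm1} therefore gives
$$\|DW(\nabla y)\|_{L^\infty(\Omega)}\ge c_t\,\eps^{-\frac{d(p-1)}{2p-1}},$$
with the extra factor $|\log\eps|^{-2/3}$ if $(d,p)=(3,2)$. For every $p\ge2$ this exceeds \eqref{linear} by an unbounded factor. For $d=3$ and $p\ge3$, so does the bound obtained from Theorem \ref{thm3}, which needs no symmetry. In the plane, the stress bound \eqref{linear} holds for $t\le c\sqrt\eps$ by Theorem \ref{thm4}. If $b^*\ne0$, it fails by \eqref{lower} whenever $t\le t_0$ and $t/\sqrt\eps\to\infty$.
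\end{remark}

\begin{remark}
Outside the linear range, our upper bounds concern $\Lambda$ and $L^p$ norms, and we do not claim a pointwise upper bound. The regularity of minimizers under (W1) is a long-standing open problem \cite{Ball02}. There is also a second site of concentration. By Theorem \ref{thm2}, at $x'=-K^{-1}\omega$ the gap shrinks from $\alpha(1+o(1))$ to $o(\alpha)$. This is the fulcrum of the lever, and we do not estimate the stress there.
\end{remark}

Section \ref{sec2} derives Theorem \ref{thm1} from three propositions and a geometric lemma. Section \ref{sec3} constructs equilibria with small strain and proves Theorem \ref{thm4}. Section \ref{sec4} contains the energy estimates. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec5}. We end this introduction with an account of earlier work.

The subject goes back to the computations of Babu\v ska, Andersson, Smith and Levin \cite{BASL}. For finite contrast, Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} proved gradient bounds independent of $\eps$. For two rigid inclusions, \eqref{linear} is due to Bao, Li and Li \cite{BLL,BLL2}, and its optimality to Kang and Yu \cite{KY} and Li \cite{Li}. Cavities and inclusions of finite stiffness were recently studied by Li and Zhang \cite{LZ}; see also the survey \cite{DY}. These results on elasticity all concern linear systems. The nonlinear results known to us are for scalar equations of $p$-Laplace type; for perfect conductors see Gorb and Novikov \cite{GN}, Ciraolo and Sciammetta \cite{CS}, Dong, Yang and Zhu \cite{DYZ}, and Dong and Xu \cite{DX}. For quadratic contact and $p>\frac{d+1}2$, the exponent in that problem is $\frac{d-1}{2(p-1)}$. It is strictly smaller than our $\frac d{2p-1}$, so the growth of $W$ alone does not explain Theorem \ref{thm1}. In a fixed geometry, linear elasticity is the small-load limit of finite elasticity \cite{DNP}. Our results show that, for the stress, this approximation is not uniform in $\eps$.

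Several tools are borrowed. The auxiliary function $\bar v$ and the use of a touching problem to define blow-up factors follow \cite{BLL,BJL}. The decay of solutions between two clamped surfaces was proved for linear systems in \cite{LLBY}. The idea that an equilibrium with small strain is unique and minimizing goes back to John \cite{John} and Zhang \cite{Zhang}. We implement it with the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}.

\section{Outline of the proof of Theorem \ref{thm1} (Blow-up rate)}\label{sec2}

Constants $c,C$ may depend on $D,D_1^*,D_2,R,W,\varphi$, but not on $t$ and $\eps$, which are always taken small. Put $\hD:=D\cup B_{2R}$. We choose $R$ so small that $\hD$ and $D\setminus\overline{B_R}$ are connected Lipschitz domains, that each inclusion contains a fixed ball outside $B_R$, and that $B_{4R}\subset D$ in case (I). For an affine map $f$ we write $|f|:=|f(0)|+|\nabla f|$. We often use
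\begin{equation}\label{sym}
(Q-I)+(Q-I)^T=-(Q-I)^T(Q-I),\qquad Q\in SO(d).
\end{equation}

Let $\ell(x):=\eps+|x|^2$. Then $\ell\approx\delta\approx\eps+|x'|^2$ in $\Omega_R$, $\ell\approx1$ in $\Omega\setminus\Omega_R$, and $\int_\Omega\ell^{-q}\approx\Gamma_q$. Note that $\Gamma_1\approx1$. Since $\delta$ differs from the even function $\eps+\frac12x'\cdot Kx'$ by $O(|x'|^3)$,
\begin{equation}\label{parity}
\Big|\int_{|x'|<r}\delta^{1-q}\,x'\,dx'\Big|\le C\int_{|x'|<r}\delta^{2-q}\,dx',\qquad r\le R,\quad q\in\{2,p\}.
\end{equation}
If $t\ge t_\eps$, then $\theta\ge t_\eps$ and, as $\eps\to0$,
\begin{equation}\label{scales}
\theta^{2p}\Gamma_p=t\theta,\qquad \eps=o(\theta^2),\qquad |\Omega\cap B_{4\theta}|=o(t\theta),\qquad \int_{\Omega_\theta}\delta^{-p}=(1+o(1))\Gamma_p .
\end{equation}
The third relation holds because the volume is $O(\theta^{d+1})$. The last follows from the second if $p>\frac{d+1}2$, and from $\theta\ge c|\log\eps|^{-1/2}$ if $(d,p)=(3,2)$.

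Fix $\bar v\in C^3(\overline\Omega)$ with $\bar v=1$ on $\partial D_1$, $\bar v=0$ on the rest of $\partial\Omega$, $\bar v=(x_d-h_2)/\delta$ in $\Omega_R$, and with bounded $C^3$ norm outside $\Omega_R$. Extend it by constants to $D_1$ and $D_2$. Since $\partial_d^2\bar v=0$ in $\Omega_R$,
\begin{equation}\label{vbar}
|\nabla_{x'}\bar v|\le C\ell^{-1/2},\qquad |\nabla^k\bar v|\le C\ell^{-(k+1)/2},\quad k=1,2,3.
\end{equation}
For $\tilde y\in C^1(\overline\Omega)$ with gradient close to $I$, define
$$T_i^{\tilde y}[f]:=\int_{\partial D_i}DW(\nabla\tilde y)n\cdot f .$$
In case (B) all terms containing $T_2$ are omitted.

We compare every deformation with the following \emph{welded state}.

\begin{prop}\label{welded}
There are a rigid motion $G$, with $|G-\id|\le Ct$ and $G=\id$ in case (B), and a Lipschitz map $y_0$ on $\hD$, of class $C^1(\overline\Omega)$, such that
$$\Div DW(\nabla y_0)=0\ \text{ in }\Omega,\qquad y_0=\id\ \text{ on }D_1\cup D_2,\qquad G\circ y_0=\id+t\varphi\ \text{ on }\partial D,$$
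and
\begin{equation}\label{decay}
|\nabla y_0-I|\le Ct\sqrt\ell .
\end{equation}
Write $T_i:=T_i^{y_0}$, and let $\psi\in\Psi$. In case (I), $T_1[\psi]+T_2[\psi]=0$. In both cases, $T_1[\psi]/t\to b^*[\psi]$ as $(t,\eps)\to(0,0)$.
\end{prop}

We define
\begin{equation}\label{defM}
M:=(T_1[\psi_j])_{j<d},\qquad \hat M:=T_1[\hat\psi]\ \text{ if }d=3,\qquad \hat M:=0\ \text{ if }d=2 .
\end{equation}
Here and in Sections \ref{sec4} and \ref{sec5}, we replace each $y\in\cA$ by $G^{-1}\circ y$. This does not change $E[y]$, $g$, $\Lambda$ or $Q_2^T\nabla y$, and now $v:=y-y_0$ vanishes on $\partial D$. Put
$$\cR(F',F):=W(F')-W(F)-DW(F):(F'-F),\qquad \cX_r:=\int_{\hD\setminus B_r}\big(|\nabla v|^2+|\nabla v|^p\big),$$
and $\cX:=\cX_0$. We call $r$ \emph{dyadic} if $r=0$ or $r=2^{-k}R$ with $k\ge1$.

\begin{prop}\label{below}
Let $y\in\cA$ have finite energy, and let $r$ be dyadic. Then
\begin{equation}\label{key}
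E[y]-E[y_0]\ge-M\cdot\omega-\hat MQ_{21}-Ct|a|+\int_{\Omega\cap B_r}\cR(\nabla y,\nabla y_0)+c\,\cX_r,
\end{equation}
and, for $q\in\{2,p\}$,
\begin{equation}\label{control}
|g_1-\id|^2+|g_2-\id|^2+\Gamma_q|a|^q+\Gamma_{q/2}|Q-I|^q\le C\cX .
\end{equation}
If (S) holds, then $\hat M=0$.
\end{prop}

\begin{prop}\label{above}
For $\xi\in\R^{d-1}$ with $|\xi|\le c$,
\begin{equation}\label{trial1}
\inf_\cA E-E[y_0]\le-M\cdot\xi+C\big(|\xi|^2+\Gamma_p|\xi|^{2p}\big).
\end{equation}
If (W4) holds, then for every $\eta>0$ and $|\xi|\le c_\eta$,
\begin{equation}\label{trial2}
\inf_\cA E-E[y_0]\le-M\cdot\xi+(1+\eta)\,\kappa\Gamma_p\big(\tfrac12\xi\cdot K^{-1}\xi\big)^p+C_\eta|\xi|^2 .
\end{equation}
The smallness required of $t$ and $\eps$ does not depend on $\eta$.
\end{prop}

\begin{lemma}\label{lever}
If \eqref{nooverlap} holds and $\gamma:=|g-\id|\le c$, then
$$\tfrac12\,\omega\cdot K^{-1}\omega\le a_d+C\eps+C\gamma\big(|\omega|^2+|a|\big).$$
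\end{lemma}

\begin{proof}
Let $x'=-K^{-1}\omega$ and $X=(x',\eps+h_1(x'))\in\partial D_1$. The point $g(X)$ is close to the origin and is not in $D_2$, so $g(X)_d\ge h_2(g(X)')$. We have
$$g(X)_d=a_d+\omega\cdot x'+h_1(x')+O(\eps+\gamma|\omega|^2),\qquad g(X)'=x'+O(|a|+\gamma|\omega|+\gamma\eps).$$
Since $\nabla h_2(0')=0$ and $|\omega|\le\gamma$, the second relation gives $h_2(g(X)')=h_2(x')+O(\eps+\gamma|a|+\gamma|\omega|^2)$. It remains to note that
$$\omega\cdot x'+(h_1-h_2)(x')=-\tfrac12\,\omega\cdot K^{-1}\omega+O(|\omega|^3).\qedhere$$
\end{proof}

The work $t|a|$ of the force is negligible. Indeed, by \eqref{control} and Young's inequality,
\begin{equation}\label{force}
t|a|\le\eta\cX+C_\eta t\sigma,\qquad \sigma:=\min\big\{t/\Gamma_2,\ (t/\Gamma_p)^{\frac1{p-1}}\big\}.
\end{equation}
We have $\Gamma_2,\Gamma_p\to\infty$ and $\Gamma_{p/2}\le C\Gamma_p^{1/2}$. Also $\Gamma_q\le C\eps^{1-q}$ for $q\ge1$, so that $\theta,\hat\theta\ge ct\sqrt\eps$. Hence
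\begin{equation}\label{negligible}
\sigma+t\eps=o(\theta)\quad\text{and}\quad \sigma+t\eps=o(\hat\theta)\qquad\text{as }\eps\to0,\text{ uniformly in }t\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Propositions \ref{welded} and \ref{below}, $|M|\approx t$ and $\hat M=0$. By the definition of $\theta$, we have $\theta^2+\Gamma_p\theta^{2p}\le2t\theta$. Taking $\xi=c_1\theta M/|M|$ in \eqref{trial1}, with $c_1$ small, gives $\inf_\cA E\le E[y_0]-ct\theta$. We combine this with \eqref{key} for $r=0$, \eqref{force} and \eqref{negligible}. For an almost minimizer we obtain
\begin{equation}\label{main}
\cX+t\theta\le Ct|\omega| .
\end{equation}
Thus $|\omega|\ge c\theta$. By \eqref{control}, $|\omega|\le C\cX^{1/2}$, so $\cX\le Ct^2$ and $|g-\id|\le Ct$. If $t_0$ is small, Lemma \ref{lever} now yields
\begin{equation}\label{open}
c\theta^2\le|\omega|^2\le C(|a|+\eps).
\end{equation}
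Since $\Lambda=|a/\eps+Qe_d|$, this proves the lower bounds in \eqref{lower}. If $t\le t_\eps$, then $|\omega|\le Ct=C\theta$, and we are done.

Let $t\ge t_\eps$. Then $\eps=o(\theta^2)$, so \eqref{open} gives $|\omega|^2\le C|a|$. By \eqref{control} and \eqref{main}, $\Gamma_p|a|^p\le Ct|a|^{1/2}$. Therefore
\begin{equation}\label{apriori}
|a|\le C\theta^2,\qquad |\omega|\le C\theta,\qquad \cX\le Ct\theta .
\end{equation}
As $\nabla y_0$ is bounded, \eqref{upper} follows from \eqref{apriori} and \eqref{scales}.
\end{proof}

\section{Proofs of Proposition \ref{welded} and Theorem \ref{thm4} (Small strains)}\label{sec3}

Let $\cL u:=\Div(\CC\nabla u)$. By (W1) and (W2), $\CC$ annihilates skew matrices and $\CC F:F\ge c|F+F^T|^2$. For $1\le b\le3$, with $\|\cdot\|$ the norm of $L^2(\Omega)$, put
$$\|w\|_b:=\sum_{k=0}^3\|\ell^{k-b}\nabla^kw\|,\qquad |f|_b:=\|\ell^{2-b}f\|+\|\ell^{3-b}\nabla f\| .$$
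Let $b_0:=1+d/2$ and $N(u):=\|\nabla u\|_{L^\infty(\Omega)}+|\nabla^2u|_{b_0}$.

Cover $\overline\Omega$ by balls of radius $c\,\ell(z)$ about points $z\in\overline\Omega$, so that the doubled balls have bounded overlap. If $c$ is small, then on each doubled ball $\ell\approx\ell(z)$, and after rescaling $\partial\Omega$ is contained there in a single graph of bounded $C^3$ norm. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, applied on the rescaled balls, give
\begin{equation}\label{sobolev}
|\nabla w|\le C\ell^{\,b-b_0}\|w\|_b,\qquad \big\|\ell^{3-b}|\nabla^2u||\nabla^2u'|\big\|\le C|\nabla^2u|_{b_0}|\nabla^2u'|_b .
\end{equation}

\begin{lemma}\label{lin}
If $w\in H^3(\Omega)\cap H^1_0(\Omega)$ and $1\le b\le3$, then $\|w\|_b\le C|\cL w|_b$.
\end{lemma}

\begin{proof}
Poincar\'e's inequality, on vertical segments in $\Omega_R$ and on $D$ for the rest, gives $\|z/\ell\|\le C\|\nabla z\|$ for $z\in H_0^1(\Omega)$. With Korn's first inequality this implies $\|w\|\le C\|\ell\cL w\|\le C|\cL w|_b$.

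Now let $z=\ell^{1-b}w$, and test $\cL w$ with $\ell^{1-b}z$. Since $|\nabla\log\ell|\le2\ell^{-1/2}$, Korn's and Cauchy's inequalities give
$$\|\nabla z\|^2\le C\|\ell^{-1/2}z\|^2+C\|\ell^{2-b}\cL w\|\,\|z/\ell\| .$$
For every $\eta>0$ we have $\ell^{-1}|z|^2\le\eta\ell^{-2}|z|^2+C_\eta|w|^2$. Hence $\|\nabla z\|+\|z/\ell\|\le C|\cL w|_b$, which bounds the terms with $k=0,1$ in $\|w\|_b$. For $k=2,3$, apply the interior and boundary $H^3$ estimates \cite{ADN} on the rescaled balls and sum.
\end{proof}

\begin{lemma}\label{nonlin}
Let $U\in H^3(\Omega)$ and $N(U)\le c$. There is $w\in H^3(\Omega)\cap H^1_0(\Omega)$, depending continuously on $U$, such that $\Div DW(I+\nabla U+\nabla w)=0$ in $\Omega$ and
$$\|w\|_b\le C|\nabla^2U|_b\quad(1\le b\le3),\qquad N(U+w)\le CN(U).$$
\end{lemma}

\begin{proof}
Write $\Div DW(I+\nabla u)=\cL u+\cN(u)$. Then $\cN(u)=A(\nabla u)\nabla^2u$, where $A$ is $C^2$ and $A(0)=0$. If $N(u)$ and $N(u')$ are small, \eqref{sobolev} gives
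$$|\cN(u)|_b\le CN(u)|\nabla^2u|_b,\qquad |\cN(u)-\cN(u')|_{b_0}\le C\big(N(u)+N(u')\big)N(u-u').$$
Also $N(w)\le C\|w\|_{b_0}$. By Lemma \ref{lin}, the map $w\mapsto-\cL^{-1}(\cL U+\cN(U+w))$ is a contraction of a ball $\|w\|_{b_0}\le CN(U)$. Its fixed point depends continuously on $U$ and satisfies
$$\|w\|_b\le C|\nabla^2U|_b+CN(U)\|w\|_b .$$
The last term is finite because $\eps>0$, and it can be absorbed.
\end{proof}

We recall the rigidity theorem \cite[Theorem 3.1]{FJM}. If $O$ is a bounded connected Lipschitz domain and $f\in H^1(O;\R^d)$, there is $Q\in SO(d)$ with
\begin{equation}\label{FJM}
\int_O|\nabla f-Q|^2\le C(O)\int_O\dist^2(\nabla f,SO(d)).
\end{equation}
The constant is invariant under dilations, and it is uniform over families of uniformly bi-Lipschitz equivalent domains; see also \cite{FJM2}.

\begin{lemma}\label{stable}
There is $\eta_0>0$ with the following property. Let $\tilde y$ be Lipschitz on $\hD$ with $|\nabla\tilde y-I|\le\eta_0$. Let $y\in W^{1,p}(\hD;\R^d)$, and suppose that $v=y-\tilde y$ vanishes on $\partial D$. Then, for dyadic $r$,
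$$\int_{\hD\setminus B_r}\cR(\nabla y,\nabla\tilde y)\ge c\int_{\hD\setminus B_r}\big(|\nabla v|^2+|\nabla v|^p\big).$$
\end{lemma}

If $y$ and $\tilde y$ are both rigid on $D_i$, then the integrand on the left vanishes there.

\begin{proof}
We may assume that $\det\nabla y>0$ a.e.\ in $\hD\setminus B_r$.

\textbf{Step 1.} Let $|F-I|\le\eta_0$ and $\det F'>0$. Write $F'F^{-1}=PV$ with $P\in SO(d)$ and $V$ symmetric positive definite. Put $s:=|V-I|=\dist(F'F^{-1},SO(d))$. We claim that
\begin{equation}\label{pointwise}
\cR(F',F)\ge c(s^2+s^p)-C\eta_0|F'-F|^2,
\end{equation}
with $c,C$ independent of $\eta_0$. By (W1), $\tau:=DW(F)F^T$ is symmetric, and $|\tau|\le C\eta_0$. If $s\le s_0$, a small constant, Taylor's formula and the positivity of $\CC$ on symmetric matrices give
$$W(F')=W(VF)\ge W(F)+\tau:(V-I)+cs^2 .$$
On the other hand,
$$DW(F):(F'-F)=\tau:(V-I)+\tau:(P-I)+\tau:(P-I)(V-I).$$
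By \eqref{sym} and $|P-I|+s\le C|F'-F|$, the last two terms are $O(\eta_0|F'-F|^2)$. This proves \eqref{pointwise} for $s\le s_0$. If $s\ge s_0$ and $\eta_0$ is small, then $\dist(F',SO(d))\ge s/2$, so $W(F')\ge c(s^2+s^p)$. The other terms of $\cR$ are at most $C\eta_0(1+s)$ in size and are absorbed.

\textbf{Step 2.} Let $Z:=\nabla y(\nabla\tilde y)^{-1}$ and $s:=\dist(Z,SO(d))$. Put
$$A_0:=D\setminus\overline{B_R},\qquad A_j:=B_{2^{2-j}R}\setminus\overline{B_{2^{-j}R}}\quad(j\ge1).$$
If $r=2^{-k}R$, the sets $A_0,\dots,A_k$ cover $\hD\setminus\overline{B_r}$ with bounded overlap; for $r=0$ take $k=\infty$. The map $\tilde y$ is bi-Lipschitz on $\hD$, with constants close to $1$. So \eqref{FJM}, applied to $y\circ\tilde y^{-1}$ on $\tilde y(A_j)$, gives $P_j\in SO(d)$ with
$$\|Z-P_j\|_{L^2(A_j)}\le Cs_j,\qquad s_j:=\|s\|_{L^2(A_j)} .$$
On $\partial D\setminus B_R$ we have $y-P_0\tilde y=(I-P_0)\tilde y$. This set is not contained in a hyperplane, so the Poincar\'e and trace inequalities on $A_0$ give $|P_0-I|\le C\|s\|_{L^2(A_0)}$. Comparison on $A_j\cap A_{j-1}$ gives $|P_j-P_{j-1}|\le C2^{jd/2}(s_j+s_{j-1})$. Hence
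$$2^{-jd/2}|P_j-I|\le C\sum_{i\le j}2^{-(j-i)d/2}s_i .$$
By Young's inequality for sequences, $\int|\nabla v|^2\le C\int|Z-I|^2\le C\int s^2$, all integrals being over $\hD\setminus B_r$. Finally $|\nabla v|\le C(1+s)$, so $|\nabla v|^p\le C(s^p+|\nabla v|^2)$. We integrate \eqref{pointwise} and take $\eta_0$ small.
\end{proof}

We now reduce the problem to finitely many variables. Given rigid motions $g_1,g_2$, with $g_2=\id$ in case (B), let $\Phi:=g_2^{-1}\circ(\id+t\varphi)-\id$ on $\partial D$. Extend $\Phi$ to $C^3(\overline D)$ by a fixed linear operator, so that it vanishes near the inclusions and in $B_{3R}$. Put
$$U:=\Phi+\bar v\,(g-\id),\qquad g=g_2^{-1}\circ g_1 .$$
If $|g_1-\id|+|g_2-\id|+N(U)\le c$, take $w$ from Lemma \ref{nonlin}, extend it by zero, and set
$$\tilde y:=g_2\circ(\id+U+w),\qquad e(g_1,g_2):=E[\tilde y].$$
Then $\tilde y$ is an equilibrium in $\Omega$, and it equals $g_i$ on $D_i$. It is bi-Lipschitz on $\hD$, so $\tilde y\in\cA$. The function $e$ is continuous, and $e(\id,\id)\le Ct^2$.

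\begin{lemma}\label{reduced}
We have $|g_1-\id|^2+|g_2-\id|^2\le C(e(g_1,g_2)+t^2)$. If $(g_1^s,g_2^s)$, $s\ge0$, is a $C^1$ curve of such pairs starting at $(g_1,g_2)$, with initial velocity $(\dot g_1,\dot g_2)$, then
\begin{equation}\label{variation}
\limsup_{s\downarrow0}\frac{e(g_1^s,g_2^s)-e(g_1,g_2)}s\le-T_1^{\tilde y}[\dot g_1]-T_2^{\tilde y}[\dot g_2].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{FJM} on $D$, $\tilde y$ is within $C\sqrt e$ of a rigid motion in $H^1(D)$. Comparing the two maps on $\partial D$ and on the inclusions gives the first claim.

By Lemma \ref{stable} and the equilibrium equation, $e(g_1^s,g_2^s)$ is the least energy of a deformation with these rigid motions. It is therefore at most the energy of
$$\tilde y+\bar v\,(g_1^s-g_1)+(\chi-\bar v)(g_2^s-g_2).$$
Here $\chi\in C_c^\infty(D)$ equals $1$ on both inclusions, and the last term is absent in case (B). Differentiating this energy at $s=0$ and integrating by parts gives \eqref{variation}.
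\end{proof}

\begin{proof}[Proof of Proposition \ref{welded}]
Take $g_1=g_2=G$. Then $U=\Phi$ is supported where $\ell\approx1$, so $N(U)+|\nabla^2U|_3\le C(t+|G-\id|)$. In case (B) let $G=\id$. In case (I) let $G$ minimize $e(G,G)$ over a small fixed closed ball about $\id$. By Lemma \ref{reduced}, $|G-\id|\le Ct$, so the minimum is interior. Put $y_0:=\id+\Phi+w$. Then \eqref{variation} and (W1) give $T_1[\psi]+T_2[\psi]=0$ in case (I). In both cases \eqref{decay} follows from \eqref{sobolev} with $b=3$, because $3-b_0\ge\frac12$.

Let $(t,\eps)\to(0,0)$ along a sequence. The functions $(y_0-\id)/t$ are uniformly Lipschitz, and they are bounded in $H^3(\Omega)$. Along a subsequence they converge to some $u_*$, uniformly in $D$, and in $C^1$ up to the boundary away from the origin. We may also assume that $(G-\id)/t\to\psi_0\in\Psi$. Since $DW(I+F)=\CC F+O(|F|^2)$,
$$T_i[\psi]/t\to\int(\CC\nabla u_*)n\cdot\psi,$$
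the integral being over $\partial D_1^*$ or $\partial D_2$.

The Lipschitz function $u_*+\psi_0$ solves $\cL u=0$ in $\Omega^*$. It equals $\varphi$ on $\partial D$ and $\psi_0$ on the inclusions. In case (B), $\psi_0=0$. In case (I), the total force and moment on the two inclusions vanish. A point has zero capacity, so every function in $H^1_0(D)$ which vanishes on the inclusions belongs to $H_0^1(\Omega^*)$. Hence $u_*+\psi_0$ satisfies the Euler--Lagrange equation of the strictly convex problem which defines $u_0^*$, and $u_*+\psi_0=u_0^*$. In particular, $\nabla u_0^*$ is bounded. Since $\CC\nabla\psi_0=0$, we conclude that $T_1[\psi]/t\to b^*[\psi]$.
\end{proof}

\begin{lemma}\label{generic}
Let $0\ne\psi\in\Psi$ with $\psi(0)=0$. Then $\varphi\mapsto b^*[\psi]$ is a nonzero bounded linear functional. If the geometry and $W$ are as in (S), then $b^*[\psi_1]\neq0$ for some symmetric $\varphi$.
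\end{lemma}

\begin{proof}
Take $\eps=0$. Since $|\psi(x)|\le C|x|$, we have $\bar v\psi\in H^1_0(D)$. Let $V$ be the space of admissible variations in the problem for $u_0^*$, and let $u_\psi$ minimize the quadratic energy over $\bar v\psi+V$. Integration by parts and the two Euler--Lagrange equations give
$$b^*[\psi]=-\int_{\Omega^*}\CC\nabla u_0^*:\nabla(\bar v\psi)=-\int_{\Omega^*}\CC\nabla u_0^*:\nabla u_\psi=-\int_{\partial D}(\CC\nabla u_\psi)\nu\cdot\varphi,$$
where $\nu$ is the outer normal of $D$. If this vanishes for all $\varphi$, then $u_\psi$ has zero Cauchy data on an open part of $\partial D$. Its extension by zero across that part solves $\cL u=0$, and is therefore analytic. As $\Omega^*$ is connected, $u_\psi=0$ in $\Omega^*$. This forces $\psi=0$, a contradiction. For the last assertion, note that $b^*[\psi_1]$ does not change when $\varphi$ is symmetrized.
\end{proof}

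\begin{proof}[Proof of Theorem \ref{thm4}]
For a constant $L$ to be chosen, consider the compact set of pairs
\begin{equation}\label{box}
|g_2-\id|\le Lt,\qquad |Q-I|\le Lt,\qquad |a|\le Lt/\Gamma_2 .
\end{equation}
Put $\varrho:=t+|g_2-\id|+|Q-I|+|a|\ell^{-1/2}$. By \eqref{vbar},
$$|\nabla U|\le C\varrho\,\ell^{-1/2},\qquad |\nabla^2U|+\ell|\nabla^3U|\le C\varrho\,\ell^{-1},$$
so that $|\nabla^2U|_b\le C\|\varrho\,\ell^{1-b}\|$. Since $\|\ell^{-d/2}\|\le C\eps^{-1/2}$ and $\Gamma_2\le C\eps^{-1/2}$,
\begin{equation}\label{NU}
N(U)\le C\eps^{-1/2}\sup\varrho\le\frac{CLt}{\eps\Gamma_2}\le CLc_0 .
\end{equation}
If $Lc_0$ is small, $e$ is defined on \eqref{box}. Consider a minimum point. By Lemma \ref{reduced}, $|g_2-\id|+|Q-I|\le Ct$ there. Here and in the next computation, the constants do not depend on $L$.

Let $u=U+w$. Applying \eqref{variation} to the curve which replaces $a$ by $(1-s)a$, we get
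\begin{equation}\label{test}
\int_\Omega DW(I+\nabla u):(a\otimes\nabla\bar v)\le0 .
\end{equation}
We have $DW(I+\nabla u)=\CC\nabla u+O(|\nabla u|^2)$ and
$$\nabla u=a\otimes\nabla\bar v+(Q-I)x\otimes\nabla\bar v+O(t)+\nabla w .$$
Lemma \ref{nonlin} with $b=3/2$ gives $\|\ell^{-1/2}\nabla w\|\le C(t+|a|\Gamma_2^{1/2})$.

In the linear part of \eqref{test}, the first term of $\nabla u$ contributes at least $c\Gamma_2|a|^2$. The second and third contribute
$$\int_{|x'|<R}\delta^{-1}\,\CC\big((Q-I)(x',0)\otimes e_d\big):(a\otimes e_d)\,dx'+O(t|a|\Gamma_1),$$
which is $O(t|a|)$ by \eqref{parity}. The fourth contributes $O(|a|(t+|a|\Gamma_2^{1/2}))$. The quadratic remainder is at most
$$C|a|\int_\Omega\ell^{-1}|\nabla u|^2\le C|a|\,\Gamma_2\big(|a|^2/\eps+t^2\big).$$
Since $|a|/\eps\le Lc_0$ and $t\Gamma_2\le c_0\eps\Gamma_2^2\le C$, we obtain
$$\Gamma_2|a|\le Ct+C\big(\Gamma_2^{-1/2}+Lc_0\big)\Gamma_2|a| .$$
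Hence $|a|\le Ct/\Gamma_2$ if $\eps_0$ and $Lc_0$ are small. We choose first $L$ large and then $c_0$ small. The minimum point is then interior to \eqref{box}, and \eqref{variation} gives $T_i^{\tilde y}[\psi\circ g_i]=0$ for each inclusion and all $\psi\in\Psi$.

Let $y\in\cA$ have rigid motions $g_i'$, and let $v=y-\tilde y$. By \eqref{sym}, $g_i'-g_i$ is the sum of a map $\psi\circ g_i$ and an affine map of size $O(|g_i'-g_i|^2)$. Also $|g_i'-g_i|^2\le C\int_D|\nabla v|^2$. By Lemma \ref{stable},
$$E[y]-E[\tilde y]=-\sum_iT_i^{\tilde y}[g_i'-g_i]+\int_\Omega\cR(\nabla y,\nabla\tilde y)\ge\big(c-CN(U)\big)\int_D|\nabla v|^2 .$$
So $\tilde y$ is the unique minimizer. The gradient bound follows from \eqref{NU} and Lemma \ref{nonlin}.
\end{proof}

\section{Proofs of Propositions \ref{below} and \ref{above} (Energy estimates)}\label{sec4}

Put $\zeta:=g-\id$. Then $g_1-g_2=Q_2\zeta$. Since $y_0$ is an equilibrium, every $y\in\cA$ satisfies
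\begin{equation}\label{identity}
E[y]-E[y_0]=-(T_1+T_2)[g_2-\id]-T_1[Q_2\zeta]+\int_\Omega\cR(\nabla y,\nabla y_0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{below}]
Let $\gamma:=|g_1-\id|+|g_2-\id|$. By Poincar\'e's inequality on $D\setminus\overline{B_R}$,
\begin{equation}\label{gamma}
\gamma^q\le C\int_{D\setminus B_R}|\nabla v|^q\le C\cX_r,\qquad q\in\{2,p\}.
\end{equation}
The first term on the right of \eqref{identity} vanishes in case (B). In case (I) it is $O(t\gamma^2)$, by Proposition \ref{welded} and \eqref{sym}. Again by \eqref{sym},
$$T_1[Q_2\zeta]=T_1[a]+M\cdot\omega+\hat MQ_{21}+O(t\gamma^2).$$
We apply Lemma \ref{stable} to the integral over $\Omega\setminus B_r$, and absorb the error $O(t\gamma^2)$ by \eqref{gamma}. This proves \eqref{key}.

The values of $v$ at the two ends of a vertical segment are known. For a.e.\ $|x'|<R$,
\begin{equation}\label{fibre}
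Q_2^T\int_{h_2}^{\eps+h_1}\partial_dv\,dx_d=a+(Q-I)(x',0)+O(\gamma\delta).
\end{equation}
By Jensen's inequality and \eqref{gamma},
$$\int_{|x'|<R}(\eps+|x'|^2)^{1-q}\,\big|a+(Q-I)(x',0)\big|^q\,dx'\le C\cX .$$
The weight is even, so the same bound holds for $a$ and for $(Q-I)(x',0)$ separately. A rotation is determined by its first $d-1$ columns, and $|Q-I|\le C\sum_{j<d}|(Q-I)e_j|$. Moreover $\int_{|x'|<R}(\eps+|x'|^2)^{1-q}|x'|^q\,dx'\approx\Gamma_{q/2}$. As the weight is radial, \eqref{control} follows.

Taking $g=\id$ and $r=0$ in \eqref{key}, we see that, in the original frame, $G\circ y_0$ is the unique minimizer among deformations with $g_1=g_2$. Under (S) it therefore commutes with $\Sigma$, and so do $G$ and $y_0$. Since $\Sigma\hat\psi(\Sigma x)=-\hat\psi(x)$, we get $\hat M=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{above}]
Fix $\beta\in(1,2]$ and put $s:=|\xi|$. Let $A$ be the skew matrix with $Ax=\sum_j\xi_j\psi_j(x)$. Define
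$$Q:=e^A,\qquad a:=\tfrac\beta2(\xi\cdot K^{-1}\xi)\,e_d,\qquad \zeta(x):=a+(Q-I)x,\qquad y:=y_0+\bar v\zeta .$$
Then $y$ is rigid on $D_1$, and $g_2=\id$. In $\Omega$,
\begin{equation}\label{det}
\nabla y=B+\zeta\otimes\nabla\bar v,\qquad \det\nabla y=\big(1+\nabla\bar v\cdot B^{-1}\zeta\big)\det B,
\end{equation}
where $B:=\nabla y_0+\bar v(Q-I)=I+O(s+t\sqrt\ell)$ by \eqref{decay}. Let $z:=s/\sqrt\ell$. Since $|\zeta(x)|\le C(s^2+s\sqrt\ell)$, we have $|\nabla v|\le C(z+z^2)$.

\textbf{Step 1. The map $y$ is admissible.} Where $\ell\ge s$, we have $z\le\sqrt s$, so $\det\nabla y\ge\frac12$. Where $\ell<s$, we are in $\Omega_R$, and
$$\delta\,\nabla\bar v=e_d+O(\sqrt s),\qquad B^{-1}=I+O(\sqrt s),\qquad |\zeta(x)|\le C(\delta+s^2).$$
It follows that
$$\delta\,\big(1+\nabla\bar v\cdot B^{-1}\zeta\big)=\eps+\Big[\tfrac12x'\cdot Kx'+\xi\cdot x'+\tfrac\beta2\,\xi\cdot K^{-1}\xi\Big]+O(\sqrt s)(\delta+s^2).$$
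Since $\beta>1$, the bracket is a positive definite quadratic form in $(x',\xi)$. For $s\le c_\beta$, the right side is therefore at least $c_\beta'\,\delta$. Also $\lambda_2(\nabla y)\le2$, because $\nabla y-B$ has rank at most one. Thus $\nabla y\in\cF_L$, with $L$ depending only on $\beta$.

The map $y$ is Lipschitz on $\hD$, has positive Jacobian, and agrees on $\partial\hD$ with the homeomorphism $y_0$. For almost every point, the number of preimages equals the degree, which is at most $1$. Hence the open sets $y(D_1)$ and $y(D_2)$ are disjoint, and $y\in\cA$.

\textbf{Step 2. Proof of \eqref{trial1}.} Take $\beta=2$. We have $T_1[\zeta]=M\cdot\xi+O(ts^2)$. By Taylor's formula where $\nabla v$ is small, and by (W3) elsewhere,
$$\cR(\nabla y,\nabla y_0)\le C\big(|\nabla v|^2+|\nabla v|^p\big)\le C\big(z^2+z^{2p}\big).$$
Since $\int_\Omega z^2\le Cs^2$ and $\int_\Omega z^{2p}\le C\Gamma_ps^{2p}$, \eqref{identity} gives \eqref{trial1}.

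\textbf{Step 3. Proof of \eqref{trial2}.} Let $\eta'>0$. By (W4) where $\nabla v$ is large, and as in Step 2 elsewhere,
$$\cR(\nabla y,\nabla y_0)\le(1+\eta')W_\infty(\nabla v)+C_{\beta,\eta'}\min\{|\nabla v|^2,1\},$$
and the minimum is at most $Cz^2$. Let $Z:=a\otimes e_d/\delta$ in $\Omega_R$ and $Z:=0$ elsewhere. Then $|\nabla v-Z|\le Cz$, so
$$W_\infty(\nabla v)\le(1+\eta')W_\infty(Z)+C_{\eta'}z^p\le(1+\eta')W_\infty(Z)+\eta'z^{2p}+C_{\eta'}'z^2 .$$
Now $\int_\Omega W_\infty(Z)=\kappa\Gamma_p|a|^p$ and $s^{2p}\approx|a|^p$. Choosing $\beta-1$ and $\eta'$ small in terms of $\eta$, we obtain \eqref{trial2}.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3} (Asymptotics and twisting)}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
The assumption $t/t_\eps\to\infty$ means that $\theta=o(t)$. The estimates \eqref{scales} and \eqref{apriori} are available, and $|g_i-\id|\le C\sqrt{t\theta}\to0$ by \eqref{control}.

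\textbf{Step 1. The reduced problem.} Consider
$$J(\omega,a):=-M\cdot\omega+\kappa\Gamma_p|a|^p\qquad\text{on the set}\qquad a_d\ge\tfrac12\,\omega\cdot K^{-1}\omega .$$
By the Cauchy--Schwarz inequality, $J\ge-m\sqrt{2a_d}+\kappa\Gamma_pa_d^p$, and the right side is minimized only at $a_d=\alpha$. Hence $J$ has the unique minimum point
$$\omega_*=\sqrt{2\alpha}\,KM/m,\qquad a_*=\alpha e_d .$$
Let $J_*$ be the minimum. Since $m\approx t$, we have $\alpha\approx\theta^2$. Taking $\xi=\omega_*$ in \eqref{trial2}, and using $\theta^2=o(t\theta)$ and \eqref{negligible}, we find that an almost minimizer satisfies
\begin{equation}\label{sharpup}
E[y]-E[y_0]\le J_*+o(t\theta).
\end{equation}

\textbf{Step 2. The energy in the gap.} Choose a dyadic $r\in[2\theta,4\theta)$. Then $\Omega_\theta\subset B_r$. By (W4), for every $\eta>0$,
$$\cR(\nabla y,\nabla y_0)\ge(1-\eta)W_\infty(\nabla v)-C_\eta .$$
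Since $\cX\le Ct\theta$ and $|\Omega\cap B_r|=o(t\theta)$, it follows that
\begin{equation}\label{core}
\int_{\Omega\cap B_r}\cR(\nabla y,\nabla y_0)\ge\int_{\Omega_\theta}W_\infty(Q_2^T\nabla v)-o(t\theta).
\end{equation}
Let $Z:=a\otimes e_d/\delta$ and
$$\mathcal B:=W_\infty(Q_2^T\nabla v)-W_\infty(Z)-DW_\infty(Z):(Q_2^T\nabla v-Z)\ge0 .$$
The function $W_\infty$ does not change when the first $d-1$ columns of its argument change sign, and $W_\infty(a\otimes e_d)=\kappa|a|^p$ for all $a$. Hence $DW_\infty(Z)=p\kappa\,\delta^{1-p}|a|^{p-2}a\otimes e_d$. By \eqref{fibre}, \eqref{parity} and H\"older's inequality,
\begin{align*}
\Big|\int_{\Omega_\theta}DW_\infty(Z):(Q_2^T\nabla v-Z)\Big|&\le C|a|^{p-1}\int_{|x'|<\theta}\delta^{2-p}\,dx'=C\int_{\Omega_\theta}|Z|^{p-1}\\
&\le C(t\theta)^{\frac{p-1}p}|\Omega_\theta|^{\frac1p}=o(t\theta).
\end{align*}
By \eqref{scales}, $\int_{\Omega_\theta}W_\infty(Z)=\kappa\Gamma_p|a|^p+o(t\theta)$. Also $t|a|\le Ct\theta^2$. Inserting these estimates and \eqref{core} into \eqref{key}, and comparing with \eqref{sharpup}, we obtain
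\begin{equation}\label{pinch}
J(\omega,a)+\int_{\Omega_\theta}\mathcal B\le J_*+o(t\theta).
\end{equation}

\textbf{Step 3. Conclusion.} By Lemma \ref{lever}, $a_d\ge\frac12\omega\cdot K^{-1}\omega-o(\theta^2)$. Every sequence has a subsequence along which
$$(\omega/\theta,\ a/\theta^2,\ M/t)\to(\bar\omega,\bar a,\bar M),\qquad \bar M\ne0 .$$
Divide \eqref{pinch} by $t\theta=\Gamma_p\theta^{2p}$. In the limit, $(\bar\omega,\bar a)$ satisfies the constraint of Step 1 and minimizes $-\bar M\cdot\bar\omega+\kappa|\bar a|^p$ under it. This minimum point is unique, and it is the limit of $(\omega_*/\theta,a_*/\theta^2)$. Therefore
$$\omega=\omega_*+o(\theta),\qquad a=a_*+o(\theta^2),\qquad \int_{\Omega_\theta}\mathcal B=o(t\theta).$$
The formula for $\Lambda=|a/\eps+Qe_d|$ follows, since $\eps=o(\alpha)$. By strict convexity, homogeneity and compactness, for every $\eta>0$,
$$|Q_2^T\nabla v-Z|^p\le\eta|Z|^p+C_\eta\mathcal B .$$
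Hence $\int_{\Omega_\theta}|Q_2^T\nabla v-Z|^p=o(t\theta)$. By \eqref{scales}, we may replace $v$ by $y$ and $a$ by $a_*$ in this relation, and $\int_{\Omega_\theta}(\alpha/\delta)^p\approx t\theta$. This proves \eqref{profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{welded}, $|\hat M|\approx t$. Let $P$ be the rotation about $e_3$ through a small angle $s$. Consider the trial map $y_0+\bar v\zeta$ with $\zeta(x)=(P-I)x$. The vector $\zeta(x)$ is horizontal, and $|\zeta(x)|\le C|s|\sqrt\ell$. In \eqref{det} we now have $B=B_0+O(t\sqrt\ell)$, where $B_0=I+\bar v(P-I)$ preserves horizontal vectors. By \eqref{vbar},
$$|\nabla\bar v\cdot B^{-1}\zeta|\le C\big(\ell^{-1/2}+\ell^{-1}t\sqrt\ell\,\big)|s|\sqrt\ell\le C|s| .$$
So the Jacobian is at least $\frac12$, and the trial map is admissible as in Section \ref{sec4}. Since $|\nabla(\bar v\zeta)|\le C|s|/\sqrt\ell$, \eqref{identity} and (W3) give
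$$\inf_\cA E-E[y_0]\le-\hat Ms+C\big(s^2+\Gamma_{p/2}|s|^p\big).$$
For $s=c_1\hat\theta\operatorname{sgn}\hat M$ with $c_1$ small, the right side is at most $-ct\hat\theta$.

Let $y$ be an almost minimizer. From \eqref{key} with $r=0$, \eqref{force} and \eqref{negligible}, we get
$$\cX+t\hat\theta\le Ct|Q-I| .$$
By \eqref{control}, $|Q-I|^2+\Gamma_{p/2}|Q-I|^p\le C\cX$. These two inequalities give $|Q-I|\approx\hat\theta$ and $\cX\le Ct\hat\theta$. Letting $x'$ tend to $\pm\sqrt\eps\,e_j$ in \eqref{fibre}, we obtain
$$|a\pm\sqrt\eps\,(Q-I)e_j|\le C\eps\big(1+\|\nabla y\|_{L^\infty(\Omega_{\sqrt\eps})}\big),\qquad j=1,2.$$
Subtracting the two vectors on the left gives the lower bound for $\nabla y$. Finally, if $p>4$ and $\hat\theta<t$, then
$$\cX\le Ct\hat\theta=C\Gamma_{p/2}\hat\theta^p\approx(\hat\theta/\sqrt\eps)^p\,|\Omega_{\sqrt\eps}|,$$
which gives the bound for the mean of $|\nabla y|^p$.
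\end{proof}

\end{document}
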